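\documentclass[pre,onecolumn,amsfonts]{revtex4}
\usepackage{bm,amsmath}

\newcommand\uu{\bm{u}}
\newcommand\xx{\bm{x}}
\newcommand\yy{\bm{y}}
\renewcommand\SS{\bm{S}}
\newcommand\ttau{\bm{\tau}}
\newcommand\one{\bm{1}}
\newcommand\cA{{\mathcal{A}}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\C{{\textsf{C}}}
\newcommand\eps{\varepsilon}
\newcommand\ath{\mathop{\mathrm{artanh}}\nolimits}

\begin{document}
\title{Finite-length optimality of MacKay-Neal codes\\
over general binary-input channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The block error probability of regular MacKay-Neal codes under optimal
decoding is bounded rigorously for an arbitrary binary-input channel,
which may be asymmetric and may have memory. All fixed connectivities
$(K,C,L)$ with $K,L\ge2$ and $C>K$ are covered, except for the three
for which replica theory predicts failure on the binary symmetric
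channel. Up to an additive $O(1/M)$ in error probability, the code of
length $M$ is shown to lie within a bounded mean number of bits of the
best possible code, when both are used with a random mask. The bound is
uniform in the channel, and the mask is unnecessary on symmetric
channels. These codes therefore attain Shannon's limit and the optimal
dispersion on every symmetric memoryless channel, and also the optimal
logarithmic correction on the binary symmetric channel.
\end{abstract}

\maketitle

\section{Introduction}

We study how closely MacKay-Neal (MN) codes~\cite{MacKay} of fixed
connectivity approach the best codes of the same length. Replica
calculations for the binary symmetric channel (BSC) indicated that they
reach Shannon's limit~\cite{KMS}. Tanaka and Saad~\cite{TS} extended
this prediction to all binary-input output-symmetric (BIOS) memoryless
channels, for $(K,C,L)$-MN codes with $K,L\ge2$. They found a few
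exceptions, which for the BSC are
\begin{equation}
 \label{eq:exc}
 (K,C,L)=(2,3,2),\ (2,4,2),\ (2,5,2).
\end{equation}
Their argument assumes replica symmetry and excludes further saddle
points numerically. It concerns the limit of infinite code length $M$.

Rigorous capacity theorems for related constructions with sufficiently
large bounded degrees were given in~\cite{HA,WM}. The closest work is
that of Kasai~\cite{KasaiMAP}, who proved the prediction for $K=L=3$.
He obtained block error probability $O(\log M/M)$ on each fixed BIOS
channel whose capacity strictly exceeds the rate. For the same family
he treated DNA channels, using candidate lists of exponent strictly
below the redundancy~\cite{KasaiDNA}, and spatially coupled iterative
decoding~\cite{KasaiSC}. These theorems locate the transition but do
not describe its critical window. Optimal behavior in that window is
known for unrestricted random codes~\cite{PPV}, and for parity-check
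ensembles whose degrees may depend on the length~\cite{LE}.

In this paper we treat every triple with $K,L\ge2$ and $C>K$
outside~(\ref{eq:exc}), and every binary-input channel. Let $N=KM/C$,
let $\eps$ be the ensemble-average block error probability, and let
$\eps^*(n)$ be the least error probability of any code carrying $n$
bits, with the conventions of Sec.~\ref{sec:framework}. We prove that
\begin{equation}
 \label{eq:main}
 \eps^*(N-2)-\frac cM\ \le\ \eps\ \le\
 \sum_{j\ge1}2^{-j}\eps^*(N+c+j)+\frac cM ,
\end{equation}
where the integer $c$ depends only on $(K,C,L)$. Saturating Shannon's
limit means that sparseness costs $o(M)$ bits. By
Eq.~(\ref{eq:main}) it costs $O(1)$ bits.

We start from the same first-moment count as~\cite{KasaiMAP}. There the
count is relaxed and then controlled by an entropy inequality for six
bits. We keep its exact exponent, which lets us handle connectivity
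two, and find its sign by an area argument in the spirit of the Maxwell
construction~\cite{MMU}. An isoperimetric inequality of Kirshner and
Samorodnitsky~\cite{KS} then carries the estimate to all channels.

Section~\ref{sec:framework} defines the channels and the codes.
Section~\ref{sec:analysis} estimates the probability that a given word
is a codeword. Section~\ref{sec:res} derives Eq.~(\ref{eq:main}) and
its consequences, and Sec.~\ref{sec:conc} concludes. The stability
analysis is in the appendix.

\section{The general framework}
\label{sec:framework}

\subsection{Channels}

A channel is any family of probability densities $W(\yy|\xx)$,
$\xx\in\{0,1\}^M$, on an arbitrary output space. The sender adds to the
codeword, modulo 2, a uniformly random mask $\uu$ known to the
receiver. The input $\xx$ is then uniform and independent of the code.
We write $\eps^*(n)$ for the least average block error probability
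among all codebooks of $2^n$ words used in this way, repetitions being
allowed. It is nondecreasing in $n$, since revealing one message bit
can only help the receiver.

Call the channel \emph{symmetric} if, for each $\uu$, a relabeling of
the outputs carries $W(\cdot|\xx)$ to $W(\cdot|\xx+\uu)$ for all $\xx$.
BIOS memoryless channels are symmetric, and so is binary additive noise
with any joint distribution. For such channels the mask has no effect,
and $\eps^*(n)$ is the unrestricted optimum.

For each $\yy$, order the $2^M$ words by decreasing $W(\yy|\cdot)$,
breaking ties by a fixed rule. Let $r$ be the rank of the transmitted
word, as in guessing decoders~\cite{DLM}. A decoder with output
$\hat\xx(\uu,\yy)$ succeeds with probability
$2^{-n-M}\int\sum_{\uu}W(\yy|\hat\xx(\uu,\yy))\,d\yy$. For fixed $\yy$,
any one word is the output for at most $2^n$ of the $2^M$ masks. The
success probability is therefore at most $\Pr(r\le2^{M-n})$ if
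$n\le M$, and at most $\Pr(r=1)$ if $n>M$. This gives a version of the
meta-converse of~\cite{PPV}:
\begin{equation}
 \label{eq:conv}
 \eps^*(n)\ge\Pr\bigl(r-1\ge2^{M-n}\bigr).
\end{equation}

\subsection{MN code}

We call $(K,C,L)$ \emph{admissible} if $K,L\ge2$, $C>K$, and the triple
is not in~(\ref{eq:exc}). An admissible triple is fixed from now on.
Unless stated otherwise, constants depend on it alone. The design rate
is $R=N/M=K/C$.

The $M\times N$ matrix $C_s$ has $K$ sockets per row and $C$ per
column. The $M\times M$ matrix $C_n$ has $L$ sockets per row and per
column. Row and column sockets are matched uniformly, independently for
the two matrices, and parallel edges are added modulo 2. For $L=2$ the
graph of $C_n$ is a union of cycles, and we take it to be a single,
uniformly random cycle. This is the tail-biting accumulator of a
repeat-accumulate code~\cite{DJM}.

Since $C_n$ is singular for even $L$, we define the code by its checks,
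as in~\cite{KasaiMAP}:
\begin{equation}
 \cC=\{\ttau\mid C_n\ttau=C_s\SS\ \text{for some }\SS\},\qquad
 \cC_0=\{\ttau\in\cC\mid\tau_1=0\}.
\end{equation}
When $C_n$ is invertible, $\cC$ has the usual generator $C_n^{-1}C_s$.
We transmit a uniform word of $\cC_0$. This gives up at most one bit
and removes the all-one word $\one$, which is necessary because a
general channel may confuse $\xx$ with $\xx+\one$. The quantity $\eps$
is the maximum-likelihood block error probability of $\cC_0$, averaged
over the matrices.

Logarithms are natural unless a base is shown, and $H$ is the binary
entropy function. The relative entropy between Ising spins of means $a$
and $\alpha$ is
\begin{equation}
 D(a\|\alpha)=\frac{1+a}2\log\frac{1+a}{1+\alpha}
 +\frac{1-a}2\log\frac{1-a}{1-\alpha},\qquad D(a)=D(a\|0).
\end{equation}
Define $p<1/2$ and $m=1-2p$ by $H(p)=(1-R)\log2$, so that
$D(m)=R\log2$. Put $k=C-1$. Put $\ell=3$ if $K=2$ and $C\le5$, and
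$\ell=2$ otherwise. Admissibility gives $\ell\le L$. The appendix
verifies that
\begin{equation}
 \label{eq:stab}
 k\,m^{2\ell}<1\qquad\text{when }K=2.
\end{equation}
With $L$ in place of $\ell$, this is the paramagnetic stability
condition of~\cite{TS} for the BSC at Shannon's limit.

\section{Analysis}
\label{sec:analysis}

\subsection{Annealed exponent}

Let $\SS$ and $\ttau$ have weights $i$ and $w$, and put
\begin{equation}
 s=i/N,\quad \omega=w/M,\quad a=|1-2s|,\quad b=|1-2\omega|.
\end{equation}
With unrestricted matchings, $C_s\SS=C_n\ttau$ has probability
\begin{equation}
 \label{eq:P}
 P(i,w)=\frac{[x^{Ci}y^{Lw}]\,g(x,y)^M}{\binom{KM}{Ci}\binom{LM}{Lw}},
 \qquad
 g(x,y)=\frac{(1+x)^K(1+y)^L+(1-x)^K(1-y)^L}2 .
\end{equation}

For $L=2$ the single cycle increases this probability by at most a
constant factor. There is no change for $w\in\{0,M\}$. Otherwise put
$w'=M-w$. The probabilities that $C_n\ttau$ has weight $2j$,
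$1\le j\le\min(w,w')$, for the single cycle and for the unrestricted
matching are
\begin{equation}
 \frac Mj\,\frac{\binom{w-1}{j-1}\binom{w'-1}{j-1}}{\binom Mw}
 \qquad\text{and}\qquad
 \frac{4^jM!}{(w-j)!\,(2j)!\,(w'-j)!\,\binom{2M}{2w}} .
\end{equation}
By Stirling's formula their ratio is
\begin{equation}
 \frac{Mj}{ww'}\,\frac{\binom{2M}{2w}}{\binom Mw^2}\,
 \frac{\binom{2j}j}{4^j}=O\biggl(\sqrt{\frac{Mj}{ww'}}\biggr)=O(1).
\end{equation}
Weight zero is impossible for the single cycle. The claim follows
because the law of $C_s\SS$ is invariant under permutations of rows.
For every $L$, the probability $\pi(w)$ that a given word of weight $w$
lies in $\cC$ thus satisfies
\begin{equation}
 \label{eq:pi}
 \pi(w)\le O(1)\sum_i\binom NiP(i,w).
\end{equation}

For $a,b\in[0,1]$ define
\begin{equation}
 \label{eq:G}
 G(a,b)=\inf_{0\le\alpha,\beta<1}
 \bigl\{\log(1+\alpha^K\beta^\ell)+KD(a\|\alpha)+\ell D(b\|\beta)\bigr\}.
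\end{equation}
As an infimum of continuous functions, $G$ is upper semicontinuous. It
is nondecreasing in $b$: when $b$ is lowered, replace $\beta$ by
$\min(\beta,b)$. We claim that
\begin{equation}
 \label{eq:PG}
 P(i,w)\le(KM+1)(LM+1)\,2^{-M}e^{MG(a,b)} .
\end{equation}

To see this, place independent spins of means $1-2s$ and $1-2\omega$ on
the two kinds of row sockets. Let $\mathcal T$ be the event that $Ci$
and $Lw$ of them, respectively, are negative. Let $\mathcal E$ be the
event that the spins of every row have product $+1$. Then
$P(i,w)=\Pr(\mathcal E|\mathcal T)$ and
$\Pr(\mathcal T)\ge1/[(KM+1)(LM+1)]$. Let $\rho_0$ be the law of the
spins of one row, and $\rho$ their law given
$\mathcal E\cap\mathcal T$, which we may assume has positive
probability. By exchangeability, $\rho$ and $\rho_0$ have the same
single-spin means. Superadditivity of relative entropy with respect to
a product measure gives, as in~\cite{Csiszar},
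$-\log\Pr(\mathcal E\cap\mathcal T)\ge MD(\rho\|\rho_0)$.

Obtain $\rho_1$ from $\rho_0$ by changing the absolute means of the $K$
spins of the first kind to $\alpha$, and those of $\ell$ spins of the
second kind to $\beta$, keeping the signs. Since $\rho$ is supported on
configurations of product $+1$,
\begin{equation}
 D(\rho\|\rho_0)+KD(a\|\alpha)+\ell D(b\|\beta)=D(\rho\|\rho_1)
 \ge-\log\frac{1+\alpha^K\beta^\ell}2 .
\end{equation}
This proves Eq.~(\ref{eq:PG}).

The number of competing words at relative distance $\omega$ will be
governed by
\begin{equation}
 J(\omega)=pH\Bigl(\frac\omega{2p}\Bigr)
 +(1-p)H\Bigl(\frac\omega{2(1-p)}\Bigr),\qquad0\le\omega\le2p(1-p).
\end{equation}
Consider two bits, each of mean $p$, which differ with probability
$\omega=(1-b)/2$. Then $J$ is the conditional entropy of one given the
other, and their mutual information is
\begin{equation}
 I(b)=H(p)-J(\omega),\qquad m^2\le b\le1 .
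\end{equation}
The function $I$ is strictly convex, with $I(m^2)=I'(m^2)=0$ and
$I(1)=H(p)$. Moreover, $H(\omega)-J(\omega)$ is the mutual information
between the first bit and the indicator that the bits differ. Given
that they differ, the first bit is uniform. Keeping only this
contribution yields
\begin{equation}
 \label{eq:Z}
 J(\omega)\le H(\omega)+\omega\log Z,\qquad Z=2\sqrt{p(1-p)}<1 .
\end{equation}
By Eq.~(\ref{eq:PG}), for $b\ge m^2$,
\begin{equation}
 \label{eq:Phi}
 \binom Nie^{MJ((1-b)/2)}P(i,w)\le O(M^2)\,e^{M\Phi(a,b)},\qquad
 \Phi(a,b)=G(a,b)-RD(a)-I(b).
\end{equation}

\subsection{Saddle-point equations}

We now prove that
\begin{equation}
 \label{eq:neg}
 \Phi<0\quad\text{on }[0,1]\times[m^2,1],\quad
 \text{except at }(0,m^2)\text{ and }(1,1).
\end{equation}
The two exceptional points correspond to the paramagnetic and
ferromagnetic states, and $\Phi\le0$ at both. If Eq.~(\ref{eq:neg})
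fails, upper semicontinuity gives a global maximizer $(a,b)$, distinct
from these two points, with $\Phi(a,b)\ge0$.

We first exclude three sides of the rectangle. On $a=0$ we have
$\Phi\le-I(b)<0$. The Hausdorff-Young inequality on two points reads
$\cosh^K\theta+\sinh^K\theta\le\cosh^{K-1}[K\theta/(K-1)]$. Taking
$\ath\alpha=(1-1/K)\ath a$ and $\beta\to b$ in Eq.~(\ref{eq:G}), it
gives $G(a,b)\le D(a)$ for $a<1$. Likewise $G(a,b)\le D(b)$ for $b<1$.
Hence
\begin{equation}
 \Phi(a,1)\le(1-R)[D(a)-\log2]<0\quad(a<1),\qquad
 \Phi(1,b)\le J(\omega)-H(\omega)<0\quad(b<1).
\end{equation}

Thus $0<a,b<1$. In the variables $\ath\alpha$ and $\ath\beta$, the
expression in Eq.~(\ref{eq:G}) is an affine function plus the
log-partition function of one check, whose Hessian is positive
definite. It tends to infinity at infinity in the positive quadrant and
decreases on leaving either axis. Its minimizer is therefore interior,
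unique, and smooth in $(a,b)$. Stationarity gives
\begin{equation}
 \ath a=\ath\alpha+u,\quad \ath b=\ath\beta+v,\quad
 \tanh u=\alpha^{K-1}\beta^\ell,\quad\tanh v=\alpha^K\beta^{\ell-1},
\end{equation}
and $\partial_aG=Ku$, $\partial_bG=\ell v$. Since $v>0=I'(m^2)$, the
maximizer cannot lie on $b=m^2$ either. It is interior, so
$\ath a=Cu$ and $I'(b)=\ell v$.

These equations describe the intersection of two curves. The first,
parametrized by $u>0$, is
\begin{equation}
 \label{eq:curve-s}
 \hat a=\tanh u,\qquad\alpha=\tanh ku,\qquad a=\tanh Cu,\qquad
 t=\alpha\hat a .
\end{equation}
The second is parametrized by $b\in(m^2,1)$. With $B=\ath b$ and
$E=e^{2B}$, it is
\begin{equation}
 \label{eq:curve-n}
 e^{4\ell v}=e^{4I'(b)}=E^2-m^2(E+1)^2,\qquad\theta=B-v,\qquad
 \beta=\tanh\theta,\qquad\hat b=\tanh v,\qquad t=\beta\hat b .
\end{equation}
Along each curve $t$ increases from 0 to 1 with positive derivative.
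For the second curve this follows from $\theta>v$, $d\theta/dv>-1$, and
$d\log t=2\,d\theta/\sinh2\theta+2\,dv/\sinh2v$. We may therefore use
$t$ as the parameter of both. The maximizer corresponds to a zero
$t_*$ of
\begin{equation}
 \psi(t)=\log\bigl[\alpha(t)^K\beta(t)^\ell/t\bigr].
\end{equation}

The appendix shows that \emph{$\psi'>0$ at every zero of $\psi$ in
$(0,1)$}. Consequently $t_*$ is the only zero, and $\psi<0$ on
$(0,t_*)$. Along the curves put
\begin{equation}
 F(t)=\log(1+t)+KD(a\|\alpha)+\ell D(b\|\beta)-RD(a)-I(b).
\end{equation}
Then $F(0+)=0$, and $F(t_*)$ is the maximum of $\Phi$. The partial
derivatives of the right-hand side in $a$ and $b$ vanish on the curves.
Also $\partial_\alpha D(a\|\alpha)=-\hat a/(1+t)$ and
$\partial_\beta D(b\|\beta)=-\hat b/(1+t)$. Hence
$F'=-t\psi'/(1+t)$. As $t\to0$ we have $\alpha\sim\sqrt{kt}$ and
$\beta\to m^2$, so $t\psi\to0$. Integration by parts gives
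\begin{equation}
 F(t_*)=\int_0^{t_*}\frac{\psi(t)}{(1+t)^2}\,dt<0 .
\end{equation}
This contradiction proves Eq.~(\ref{eq:neg}).

\subsection{Central weights}

Next we show that, for some $\eta>0$,
\begin{equation}
 \label{eq:central}
 \pi(w)=O(2^{N-M})\qquad\text{uniformly for }b\le m^2+\eta .
\end{equation}
We call these weights \emph{central}. For them the ensemble is
dominated by a multiple of the random linear code, which is the
comparison used in~\cite{SF}. The multiple must be a constant for our
purpose, so Eq.~(\ref{eq:PG}) is too coarse near $a=0$.

Choose $b_0\in(m^2,1)$, with $kb_0^L<1$ if $K=2$, as
Eq.~(\ref{eq:stab}) permits. Let $b\le b_0$ and let $a$ be small. The
identity $P(i,w)=\Pr(\mathcal E|\mathcal T)$ holds whatever the means
of the two kinds of spins. We now give the first kind the mean
$(1-2s)k/C$, of absolute value $\alpha=ak/C$. Then
\begin{equation}
 \Pr(\mathcal E)\le2^{-M}(1+\alpha^Kb^L)^M,\qquad
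 1/\Pr(\mathcal T)=O(M)\,e^{MKD(a\|\alpha)},\qquad
 \Pr(\mathcal T|\mathcal E)=O(1/M).
\end{equation}
The second estimate is Stirling's formula. For the third, note that the
rows remain independent given $\mathcal E$. In each row the two counts
of negative spins take every value in $\{0,2\}^2$ with probability
bounded below. Their law is thus a mixture containing the uniform law
on $\{0,2\}^2$ with fixed positive weight. Except with exponentially
small probability, a fixed fraction of rows use this component. These
rows contribute two independent binomial variables, each with largest
atom $O(M^{-1/2})$.

Expansion in $a$ gives
\begin{equation}
 \log(1+\alpha^Kb^L)+KD(a\|\alpha)-RD(a)
 =-\frac k{C^2}\Bigl(\frac K2-\delta_{K,2}\,kb^L\Bigr)a^2+O(a^3).
\end{equation}
This is at most $-c_1a^2$ for $a\le a_0$, with suitable $a_0,c_1>0$.
Since $\binom Ni=O(M^{-1/2})2^Ne^{-MRD(a)}$ in that range, its
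contribution to Eq.~(\ref{eq:pi}) is
\begin{equation}
 O(2^{N-M})\,M^{-1/2}\sum_ie^{-c_1M(1-2i/N)^2}=O(2^{N-M}).
\end{equation}

For $a\in[a_0,1]$, Eq.~(\ref{eq:neg}) gives $G(a,m^2)-RD(a)<0$. By
compactness, upper semicontinuity, and monotonicity in $b$, the
function $G-RD$ is bounded above by a negative constant on
$[a_0,1]\times[0,m^2+\eta]$ for some $0<\eta\le b_0-m^2$. By
Eq.~(\ref{eq:PG}) these terms are exponentially smaller than
$2^{N-M}$. Equation~(\ref{eq:central}) follows.

\subsection{Extreme weights}

We call $w$ \emph{extreme} if $0<w<M$ and $b>m^2+\eta$. We show that
\begin{equation}
 \label{eq:extreme}
 \sum_{w\ \text{extreme}}e^{MJ((1-b)/2)}\pi(w)=O(1/M),\qquad
 \sum_{0<i<N}\binom NiP(i,0)=O(1/M).
\end{equation}
By Eqs.~(\ref{eq:Phi}) and~(\ref{eq:neg}), pairs $(i,w)$ outside any
fixed neighborhood of $(a,b)=(1,1)$ contribute an exponentially small
amount to both sums. Inside a small neighborhood, complement $\SS$ or
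$\ttau$ as needed to make both weights small. This either preserves the
parity of all checks or reverses all of them. In the latter case there
is no solution, since words of small weight leave some row untouched.
It therefore suffices to sum over small $s$ and $\omega$, with
$(i,w)\ne(0,0)$.

Bound the numerator in Eq.~(\ref{eq:P}) by $g(x,y)^Mx^{-Ci}y^{-Lw}$ at
$x=\sqrt s$, $y=\sqrt\omega$, with the convention $0^0=1$. We use
$\binom{KM}{Ci}\ge s^{-Ci}$ and $\binom Ni\le(e/s)^i$.

Let $L\ge3$. We have $g=1+O(x^2+y^2)$,
$\binom{LM}{Lw}\ge\omega^{-Lw}$, and $e^{MJ(\omega)}\le(e/\omega)^w$.
Thus
\begin{equation}
 \binom Nie^{MJ(\omega)}P(i,w)\le
 (c_2s)^{i(C/2-1)}(c_2\omega)^{w(L/2-1)} .
\end{equation}
In a sufficiently small neighborhood, each factor at least halves when
its index increases by one. The terms with $i+w\ge2$ therefore sum to
$O(1/M)$. A nonzero term requires $Ci+Lw$ to be even. So $(1,0)$ occurs
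only if $C\ge4$, and $(0,1)$ only if $L\ge4$, and these terms are also
$O(1/M)$.

Let $L=2$, so that $C\ge4$. The single cycle excludes $i=0$. Fix
$\delta>0$ with $Ze^{2\delta}<1$, and take $\omega\le\delta$. For
$x,y\le1$ we have $g\le1+(1+\delta)y^2+O(x^2)$. Also
\begin{equation}
 \binom{2M}{2w}\ge\frac{e^{2MH(\omega)}}{4\sqrt{w+1}},\qquad
 MH(\omega)\ge w\log(1/\omega)+w(1-\omega).
\end{equation}
Together with Eq.~(\ref{eq:Z}), these give
\begin{equation}
 \binom Nie^{MJ(\omega)}P(i,w)\le
 (c_3s)^{i(C/2-1)}\,4\sqrt{w+1}\,(Ze^{2\delta})^w .
\end{equation}
The sum over $i\ge1$ and $w\ge0$ in a small neighborhood is $O(1/M)$.
This proves Eq.~(\ref{eq:extreme}).

\section{Results}
\label{sec:res}

\subsection{Arbitrary channels}

The solutions $(\SS,\ttau)$ of the $M$ checks form a space of dimension
at least $N$. By the second sum in Eq.~(\ref{eq:extreme}),
$\ker C_s\subseteq\{\bm0,\one\}$ with probability $1-O(1/M)$. On that
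event $\dim\cC_0\ge N-2$, which gives the lower bound in
Eq.~(\ref{eq:main}).

For the upper bound we use the edge-isoperimetric theorem of Kirshner
and Samorodnitsky~\cite{KS}: \emph{if $\cA\subseteq\{0,1\}^M$,
$|\cA|\le e^{MH(p)}$, and $1\le w\le2p(1-p)M$, then $\cA$ contains at
most $|\cA|e^{MJ(w/M)}$ ordered pairs at distance $w$.} (The form with
the hypothesis $|\cA|\le\binom M{pM}$ implies this one, by passing to
large Cartesian powers of $\cA$.)

The decoder selects the first word of the coset
$\uu+\cC_0=\xx+\cC_0$ in the likelihood order. It errs only if some
$\xx'\ne\xx+\one$ precedes $\xx$ and $\xx+\xx'\in\cC$. The pair
$(\xx,\yy)$ is independent of the matrices. Put $\Lambda=2^{M-N-1}$,
and let $\kappa\ge2$ bound the constant in Eq.~(\ref{eq:central}). Then
\begin{equation}
 \label{eq:split}
 \Pr(\text{error}|\xx,\yy)\le\min\{1,\kappa2^{N-M}(r-1)\}
 +\chi[r\le\Lambda]
 \sum_{\substack{\xx'\text{ precedes }\xx\\|\xx+\xx'|\text{ extreme}}}
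 \pi(|\xx+\xx'|),
\end{equation}
where $\chi$ denotes an indicator and $|\cdot|$ the weight. For
$r\le\Lambda$ this is a union bound. For $r>\Lambda$ the first term
equals one.

Fix $\yy$. The posterior probability of $\xx$ is nonincreasing in its
rank. Its restriction to $r\le\Lambda$ is therefore a nonnegative
combination, of total mass at most one, of uniform laws on initial
segments $\cA$ of the order with $|\cA|\le\Lambda$. If $\xx\in\cA$, all
words preceding it are in $\cA$ as well. The set
$\cA'=\cA\cup(\cA+\one)$ has at most $2|\cA|\le e^{MH(p)}$ elements.
Pairs of $\cA$ at distance $w$ are pairs of $\cA'$ at distance $w$. So
are pairs at distance $M-w$, after complementing the second word. For
each extreme $w$, the set $\cA$ thus has at most
$2|\cA|e^{MJ((1-b)/2)}$ ordered pairs at distance $w$. By
Eq.~(\ref{eq:extreme}), the last term of Eq.~(\ref{eq:split}) has mean
$O(1/M)$, with a constant independent of the channel. Writing
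$\langle\cdot\rangle$ for the average over $(\xx,\yy)$, we obtain
\begin{equation}
 \label{eq:rank}
 \eps\le\bigl\langle\min\{1,\kappa2^{N-M}(r-1)\}\bigr\rangle+O(1/M).
\end{equation}
Apart from $\kappa$ and the last term, this has the form of the
random-coding union bound~\cite{PPV}.

For every $x\ge0$ one has
$\min\{1,x\}\le\sum_{j\ge1}2^{-j}\chi[x\ge2^{-j}]$. Choose an integer
$c$ with $2^c\ge\kappa$, large enough to absorb the $O(1/M)$ terms and
the small values of $M$. Apply the inequality with $x=2^{N+c-M}(r-1)$
and use Eq.~(\ref{eq:conv}). This establishes the main result.

\medskip\noindent
\emph{For every admissible $(K,C,L)$ there is an integer $c$ such that,
for every $M$ with $N=KM/C$ integral, $\dim\cC_0\ge N-2$ with
probability at least $1-c/M$, and Eq.~(\ref{eq:main}) holds for every
channel with input set $\{0,1\}^M$.}

\subsection{Shannon's limit}

Let $\iota=\log_2[W(\yy|\xx)/(2^{-M}\sum_{\xx'}W(\yy|\xx'))]$ be the
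information density. The posterior probability of $\xx$ is
$2^{\iota-M}$. Hence $r\le2^{M-\iota}$, and
$\Pr(r\le2^{M-n},\,\iota\le n-\gamma)\le2^{-\gamma}$ for $\gamma>0$.
Equations~(\ref{eq:main}), (\ref{eq:conv}), and~(\ref{eq:rank}) give
\begin{equation}
 \label{eq:info}
 \Pr(\iota\le N-2-\gamma)-2^{-\gamma}-\frac cM\le\eps\le
 \bigl\langle\min\{1,\kappa2^{N-\iota}\}\bigr\rangle+\frac cM .
\end{equation}
Consider any sequence of channels for which $\iota/M$ converges in
probability to a number $\C$. It follows that \emph{$\eps\to0$ if
$R<\C$, and $\eps\to1$ if $R>\C$}. For a BIOS memoryless channel $\C$
is the capacity in bits, so the threshold predicted in~\cite{TS} holds
for all admissible triples. For stationary ergodic binary additive
noise $\C$ is again the capacity, by the Shannon-McMillan theorem. For
an asymmetric memoryless channel it is the mutual information under
uniform input.

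On a memoryless channel, $\iota$ is a sum of independent copies of a
variable $\iota_1$ with $\iota_1\le1$ and
$\langle2^{-\iota_1}\rangle\le1$. For a fixed channel with $\C>R$,
Chernoff's bound then gives $\eps=O(1/M)$. The same holds for the full
code $\cC$, since the only extra error event is that $\xx+\one$
precedes $\xx$, which is exponentially unlikely. For odd $K$ the vector
$\SS$ is recovered too, because $C_s\one\ne\bm0$. In the case $K=L=3$
this removes the factor $\log M$ from the bound of~\cite{KasaiMAP}.

\subsection{Finite-size scaling}

Now let the memoryless channel vary with $M$, and let $\iota_1$ have
mean $\C$ and variance $V\ge V_0>0$. The two bounds on $\iota_1$ make
its third absolute moment uniformly bounded. The average in
Eq.~(\ref{eq:info}) equals $\Pr(\iota\le N+\log_2\kappa+T)$, where $T$
is an independent variable with $\Pr(T>x)=2^{-x}$, $x\ge0$. The
Berry-Esseen theorem, with $\gamma=\frac12\log_2M$, yields
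\begin{equation}
 \label{eq:scaling}
 \eps=Q\Bigl(\sqrt{M/V}\,(\C-R)\Bigr)+O\bigl(M^{-1/2}\log M\bigr).
\end{equation}
Here $Q$ is the standard Gaussian tail, and the constant depends only
on $(K,C,L)$ and $V_0$. The transition has width $M^{-1/2}$, and
$\eps\to1/2$ at $R=\C$. On BIOS channels this is the scaling law of the
best codes~\cite{PPV}.

The next order can be read off explicitly for a BSC with flip
probability $q$ in a compact subset of $(0,1/2)$. Write the noise
weight as $Mq+\zeta\sqrt{Mq(1-q)}$. The rank lies between the volumes
of two consecutive Hamming balls. For $|\zeta|\le\log M$, which fails
with probability $o(1/M)$, Stirling's formula gives
\begin{equation}
 \log_2r=M(1-\C)+\zeta\sqrt{MV}-\tfrac12\log_2M+O(1+\zeta^2).
\end{equation}
Apply the Berry-Esseen theorem to $\zeta$ in Eqs.~(\ref{eq:conv})
and~(\ref{eq:rank}). The remainder moves a threshold $\zeta_0$ by
$O((1+\zeta_0^2)/\sqrt M)$, which changes a Gaussian probability by
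$O(M^{-1/2})$. Therefore
\begin{equation}
 \eps=Q\biggl(\frac{M\C-N+\frac12\log_2M}{\sqrt{MV}}\biggr)
 +O(M^{-1/2}),
\end{equation}
uniformly on the compact set. By Eq.~(\ref{eq:conv}), no code carrying
$N$ bits does better by more than $O(M^{-1/2})$.

\section{Conclusions}
\label{sec:conc}

We have proved that MN codes of fixed admissible connectivity come
within a bounded mean number of bits of the optimum, in the sense of
Eq.~(\ref{eq:main}), on all binary-input channels. The independence of
channel details observed in~\cite{TS} thus extends to channels with
memory or asymmetry, and to the critical window. One BSC calculation
suffices for all channels because Hamming spheres are extremal for the
number of close pairs.

The results concern optimal decoding and provide no efficient decoder.
We have not evaluated $c$, and the additive term $c/M$ precludes
conclusions about error exponents. We prove nothing about the
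triples~(\ref{eq:exc}). For them a transition short of Shannon's limit
on the BSC is predicted in~\cite{TS}, and failure of spatially coupled
density evolution is proved in~\cite{KasaiSC}.

\appendix*
\section{Instability of the nontrivial solutions}

We show that $\psi'>0$ wherever $\psi=0$. Put
$e_s=d\log\alpha/d\log t$ and $e_n=d\log\beta/d\log t$. The required
inequality is
\begin{equation}
 \label{eq:goal}
 Ke_s+\ell e_n>1\qquad\text{whenever }t=\alpha^K\beta^\ell .
\end{equation}
For $K=2$ and $C=3,4,5,6,7$ we use the respective bounds
\begin{equation}
 \label{eq:mb}
 m^2<0.770,\quad0.609,\quad0.502,\quad0.43,\quad0.375 .
\end{equation}
Each is checked by evaluating the increasing function $D$ at the square
root of the bound and comparing with $(2/C)\log2$.

\subsection{Slopes of the two curves}

On the curve~(\ref{eq:curve-s}),
\begin{equation}
 \frac{e_s}{1-e_s}=\frac{k\sinh2u}{\sinh2ku}\ge\frac{2ku}{\sinh2ku}
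 =(1-\alpha^2)\frac{\ath\alpha}\alpha
 \ge\frac{1-\alpha^2}{1-\alpha^2/3},
\end{equation}
the last step following from the power series. Thus
\begin{equation}
 \label{eq:s1}
 2e_s\ge\frac{3(1-\alpha^2)}{3-2\alpha^2}.
\end{equation}

Next put $Y=t(\alpha^{-2}-1)$, so that
$d\log Y/d\log t=1-2e_s/(1-\alpha^2)$. We have
\begin{equation}
 \frac Y{1-t}=\frac{\sinh u}{\sinh ku\,\cosh(k-1)u},\qquad
 \frac{2Y}{(1-t)^2}=\frac{\sinh2u}{\sinh ku}\cdot
 \frac{\cosh ku}{\cosh^2(k-1)u}.
\end{equation}
The first expression decreases in $u$. So does the second if $k\ge3$.
For $k\ge4$ both of its factors decrease, because
$\tanh(k-1)u\ge(1-1/k)\tanh ku$ and $2(k-1)^2\ge k^2$. For $k=3$ it
equals $1/x-1/[x^2(2x+1)]$ with $x=\cosh2u$, which decreases because
$6x+2<x(2x+1)^2$ for $x\ge1$. With $\Gamma=(1+t)/(1-t)$, these two
monotonicities say that
\begin{equation}
 \label{eq:s2}
 2e_s\ge\frac{1-\alpha^2}{1-t}\quad(k\ge2),\qquad
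 2e_s\ge(1-\alpha^2)\Gamma\quad(k\ge3).
\end{equation}

On the curve~(\ref{eq:curve-n}), differentiation gives
\begin{equation}
 \label{eq:n}
 \theta'\equiv\frac{d\theta}{dv}=\frac\ell{1+\xi}-1,\qquad
 \xi=\frac{m^2(E+1)}{E^2-m^2(E+1)^2},\qquad
 e_n=\frac{\theta'\sinh2v}{\theta'\sinh2v+\sinh2\theta}.
\end{equation}

Suppose that $\ell=2$. Put $h=\theta-v=B-2v$ and $z=\hat b/\beta$, and
define
\begin{equation}
 \mu=\frac{\tanh h}b=\Gamma\,\frac{1-z}{1+z}\in(0,1).
\end{equation}
Then $\sinh2v/\sinh2\theta=(1-\mu)/(1+\mu)$, so Eq.~(\ref{eq:n})
becomes $1-2e_n=(\mu+\xi)/(1+\mu\xi)$, which increases with $\xi$. The
equation of the curve reads
\begin{equation}
 \label{eq:mh}
 m^2(E+1)^2=E^2(1-e^{-4h}).
\end{equation}
Since $(1-\mu b)^2=[(1-b)+(1-\mu)b]^2\ge4(1-\mu)b(1-b)$, it follows
that
\begin{equation}
 \xi=\frac{e^{4h}-1}{E+1}=\frac{2\mu b(1-b)}{(1-\mu b)^2}
 \le\frac\mu{2(1-\mu)},\qquad
 1-2e_n\le\phi(\mu)\equiv\frac{\mu(3-2\mu)}{2-2\mu+\mu^2}.
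\end{equation}
It suffices to prove $Ke_s>\phi(\mu)$ at each zero of $\psi$, where
$z=\alpha^K$ and $t=z\beta^2$. We use four bounds, each equivalent to a
quadratic inequality:
\begin{equation}
 \label{eq:phi}
 \phi<\tfrac98,\qquad\phi<1.62\mu,\qquad
 \phi<1\ \ (\mu<\tfrac23),\qquad
 \phi\le\tfrac32\mu\ \ (\mu\ge\tfrac23).
\end{equation}

\subsection{The case $K\ge3$}

Here $\ell=2$ and $k\ge3$. Put $y=z^{1/3}$. Then $y\le\alpha$, and
$3(1-y^2)\le K(1-\alpha^2)$ by Bernoulli's inequality.
Equations~(\ref{eq:s1}) and~(\ref{eq:s2}) give
\begin{equation}
 Ke_s\ge\frac{9(1-y^2)}{6-4y^2},\qquad
 Ke_s\ge f(y)\mu,\qquad f(y)=\frac{3(1+y)(1+y^3)}{2(1+y+y^2)}.
\end{equation}
On $[0.7,1]$ the logarithmic derivative of $f$ exceeds $0.5+1-1.1>0$.
Also $f(\sqrt{1/2})>1.5$ and $f(\sqrt{3/5})>1.64$.

If $y^2\le1/2$, the first bound gives $Ke_s\ge9/8$. If
$1/2\le y^2\le3/5$, the two bounds give $Ke_s\ge1$ and $Ke_s>3\mu/2$.
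If $y^2\ge3/5$, the second gives $Ke_s>1.64\mu$. In each case
$Ke_s>\phi$ by Eq.~(\ref{eq:phi}).

\subsection{The case $K=2$, $C\ge6$}

Here $\ell=2$, $k\ge5$, and $z=\alpha^2$. Equation~(\ref{eq:s2}) gives
$2e_s\ge(1+z)\mu$, which suffices for $z\ge0.62$. For $z\le0.62$,
\begin{equation}
 \beta^2=\frac{\hat a}\alpha\le\frac{\ath\alpha}{5\alpha}<0.28 .
\end{equation}
If $1/2\le z\le0.62$, Eq.~(\ref{eq:s1}) then gives
\begin{equation}
 \frac{2e_s}\mu\ge\frac{3(1+z)}{3-2z}\cdot\frac{1-0.28z}{1+0.28z}>1.69,
\end{equation}
since the middle expression increases on this interval. Again
Eq.~(\ref{eq:phi}) applies.

We now show that no zero has $z\le1/2$. Equation~(\ref{eq:mh}) is
equivalent to
\begin{equation}
 m^2=\beta(1-z)\,\frac{1-t}{(1+t)^2}
 \Bigl(\frac{1+z\beta}{1-z\beta}\Bigr)^2 .
\end{equation}
For $t\le1/3$ one has $\log(1-t)-2\log(1+t)\ge-3t$, by
differentiation. Therefore
\begin{equation}
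 \log m^2\ge\log\beta+\log(1-z)+z(4\beta-3\beta^2).
\end{equation}
Since $\hat a^2=z\beta^4<0.0784z$, we also have
\begin{equation}
 \log(k\beta^2)=\log\frac{\ath\alpha}\alpha
 -\log\frac{\ath\hat a}{\hat a}
 \ge\frac z3-\frac{\hat a^2}{3(1-\hat a^2)}\ge0.3z .
\end{equation}
Put $\sigma=k^{-1/2}$. Then $\sigma\le\beta<2/3$, and so
\begin{equation}
 \log(m^2/\sigma)\ge\log(1-z)+z(0.15+4\sigma-3\sigma^2).
\end{equation}
The right-hand side is concave in $z$ and vanishes at $z=0$. It is
negative at $z=1/2$, because $2\sigma-\frac32\sigma^2<0.6$. Its minimum
on $[0,1/2]$ is thus at $z=1/2$, and a zero of $\psi$ would require
\begin{equation}
 \label{eq:contra}
 \log(m^2/\sigma)-2\sigma+\tfrac32\sigma^2\ge0.075-\log2>-0.619 .
\end{equation}

For $k=5$ and $k=6$, Eq.~(\ref{eq:mb}) bounds the left-hand side by
$-0.633$ and $-0.651$. For $k\ge7$, the inequality $D(m)\ge m^2/2$
gives $m^2\le4\sigma^2\log2/(1+\sigma^2)$. The resulting bound on the
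left-hand side has derivative at least $\sigma^{-1}+\sigma-2>0$ in
$\sigma$, and is below $-0.628$ at $k=7$. So Eq.~(\ref{eq:contra})
never holds. The same estimates give $m^2<\sigma$, which is
Eq.~(\ref{eq:stab}).

\subsection{The case $K=2$, $C=3,4,5$}

Here $\ell=3$. At a zero of $\psi$ we have $\beta^3=\hat a/\alpha>1/k$
and $\hat b=\alpha^2\beta^2<\beta^2$. By the first bound in
Eq.~(\ref{eq:s2}), it suffices to show
$3e_n>t(1-\beta^3)/[\beta^3(1-t)]$. By Eq.~(\ref{eq:n}) this is
equivalent to
\begin{equation}
 \theta'(1-\beta^2)\,\frac{3\beta^2-(1+2\beta^3)\hat b}{1-\hat b^2}
 >\beta(1-\beta^3).
\end{equation}
The derivative of the fraction in $\hat b$ has the sign of
$6\beta^2\hat b-(1+2\beta^3)(1+\hat b^2)$, which is negative since
$3\beta^2\le1+2\beta^3$. Replacing $\hat b$ by $\beta^2$ therefore
leaves the sufficient condition
\begin{equation}
 \label{eq:three}
 \theta'>\frac{1+\beta^2}{2\beta}.
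\end{equation}

The quantity $1/\xi=(E+1)\{E^2/[m^2(E+1)^2]-1\}$ increases with $E$, so
$\theta$ is convex in $v$. At fixed $E$, both $\xi$ and
$\theta=\frac12\log E-\frac1{12}\log[E^2-m^2(E+1)^2]$ increase with
$m^2$. Substituting Eq.~(\ref{eq:mb}) at one point $E_0$ gives the
bounds in Table~\ref{tab}.

\begin{table}[h]
 \caption{Bounds for $K=2$ and $\ell=3$.}
 \label{tab}
 \begin{ruledtabular}
 \begin{tabular}{cccccc}
 $C$ & $E_0$ & $m^6$ & $\beta^3$ at $E_0$ & $\theta'$ at $E_0$
   & $(1+\beta^2)/2\beta$ for $\beta^3>1/k$\\\hline
 3 & 15 & $<0.457$ & $<0.497$ & $>1.08$ & $<1.03$\\
 4 & 8 & $<0.226$ & $<0.305$ & $>1.18$ & $<1.07$\\
 5 & 6 & $<0.127$ & $<0.217$ & $>1.29$ & $<1.11$
 \end{tabular}
 \end{ruledtabular}
\end{table}

The curve starts at $\beta=m^2$, so $\beta^3<1/k$ at both ends of the
arc $E\le E_0$. By convexity this holds on the whole arc, which
therefore contains no zero of $\psi$. At a zero with $E>E_0$, the last
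two columns give Eq.~(\ref{eq:three}). The third column gives
Eq.~(\ref{eq:stab}). This completes the proof of Eq.~(\ref{eq:goal}).

\end{document}
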